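\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\core}{\mathscr{V}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Imploding hollow vortices with any number of cores]{Self-similar implosion of hollow vortices with any number of cores}
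\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the two-dimensional Euler equations in which $M$ hollow vortices shrink self-similarly to a point in finite time. We prove that non-radial solutions of this kind exist if and only if $M\ge 2$.

For $M=1$, the core must be a disk centered at the collapse point. This holds for every core with rectifiable boundary, with no assumption of symmetry or of closeness to a circle.

For every $M\ge2$, we construct imploding configurations whose circulations admit no self-similar point vortex collapse. In particular, two hollow vortices can implode together, although two point vortices cannot collide. The construction rests on an extension of the desingularization theorem of Chen, Walsh, and Wheeler to cores of independent sizes and to configurations that already contain hollow vortices. We also remove the non-degeneracy hypothesis from that theorem for all collapsing triples and all collapsing double polygons.
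\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The distance between two point vortices in the plane never changes. Three of them, as Gr\"obli~\cite{grobli} found, can spiral into a common point in finite time; see also \cite{aref,novikov}. Every such triple collapse is self-similar~\cite{krishnamurthy}, and there are explicit larger examples made of two concentric regular polygons~\cite{novikov,koiller}. Self-similar collapse imposes a strong restriction on the circulations, namely
\begin{equation}\label{quadric}
 \sum_{j<k}\gamma_j\gamma_k=0 .
\end{equation}

Euler flows with bounded, compactly supported vorticity are global in time, so they cannot reproduce a collapse, though they can follow an expanding configuration~\cite{davila}. \emph{Hollow vortices} behave differently. These are cavities of spatially constant pressure, each carrying a circulation, in an irrotational fluid. Steady configurations of small hollow vortices were obtained from point vortex equilibria in \cite{traizet,cww23}. Chen, Walsh, and Wheeler~\cite{cww} then gave the first imploding ones. Their main theorem desingularizes any \emph{non-degenerate} collapsing configuration of $M\ge3$ point vortices, and they check non-degeneracy by computer algebra for one trio and one quartet. They also prove that the circular imploding vortex is locally unique in each $m$-fold symmetry class, $m\ge2$. Cavity collapse in other free boundary Euler settings has since been studied by Luo and Yang~\cite{luo1,luo2}.

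In this paper we determine for which $M$ a non-radial self-similar implosion exists. We find that hollow vortices are bound neither by \eqref{quadric} nor by the restriction $M\geq3$.

\subsection{Governing equations}

We use the model of \cite{cww} and identify $\R^2$ with $\C$. The fluid is incompressible and irrotational, it is at rest at infinity, and it fills the exterior of $M$ cores. The boundary of each core moves with the fluid, and the pressure on it depends on time alone. Given a collapse time $\kappa\in(0,\infty)$ and $\Omega\in\R$, put
\[
 a:=b+i\Omega,\qquad b:=\frac1{2\kappa}>0 .
\]
The laboratory variables $(x,t)$ and the similarity variables $(z,T)$ are related by $t=\kappa(1-e^{-T/\kappa})$ and $x=e^{-\bar aT}z$. In a self-similar solution, the cores are fixed sets $\core_1,\dots,\core_M$ in the $z$-plane, and the velocity $\mathbf u$ and pressure $p$ are
\[
 \overline{\mathbf u}=e^{\bar aT}F(z),\qquad
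 p=e^{T/\kappa}\Big(P_0-\tfrac12|F|^2-\re(\bar azF)\Big),
\]
with $F$ holomorphic and $P_0\in\R$. The formula for $p$ is Bernoulli's law, so the Euler equations hold in the fluid. Particles move according to $d\bar z/dT=F+a\bar z$.

Throughout, the $\core_k$ are bounded Jordan domains with disjoint closures and rectifiable boundaries $\Gamma_k$, oriented counterclockwise. The fluid domain is $\D:=\C\setminus\bigcup_k\overline{\core_k}$. We require $F$ to be holomorphic in $\D$, continuous on $\overline\D$, and zero at infinity. The kinematic condition, the dynamic condition, and the circulations then read
\begin{subequations}\label{problem}
\begin{align}
 \im\big((F+a\bar z)\,dz\big)&=0 &&\text{a.e.\ on }\Gamma_k,\label{kinematic}\\
 |F+a\bar z|^2-|a|^2|z|^2&=2q_k&&\text{on }\Gamma_k,\label{dynamic}\\
 \re\int_{\Gamma_k}F\,dz&=\gamma_k,\label{circulation}
\end{align}
\end{subequations}
for some constants $q_k\in\R$. This is the problem of \cite[Section 2.2]{cww}, where $a$ is written $i\boldsymbol\Omega$. The pressure in the $k$-th core is $e^{T/\kappa}(P_0-q_k)$, which is inversely proportional to its area. We call a solution of \eqref{problem} an \emph{imploding configuration of $M$ hollow vortices}.

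For $\lambda,\mu>0$, the problem is invariant under the scaling
\begin{equation}\label{scaling}
 (z,F,a,\gamma_k)\mapsto(\lambda z,\ \mu\lambda^{-1}F,\ \mu\lambda^{-2}a,\ \mu\gamma_k).
\end{equation}
Reflection in the real axis changes the signs of $\Omega$ and all $\gamma_k$ and preserves $\kappa$.

\subsection{Informal statement of results}

We begin with a single core. For any $\gamma,\Omega\in\R$ and $r>0$ there is the radial solution
\begin{equation}\label{radial}
 \core=B_r(0),\qquad F(z)=\Big(\frac{\gamma}{2\pi i}-\frac{r^2}{2\kappa}\Big)\frac1z .
\end{equation}

\begin{theorem}[Global rigidity]\label{rigidity theorem}
Every solution of \eqref{problem} with $M=1$ is of the form \eqref{radial}.
\end{theorem}

The corresponding result in \cite[Theorem 1.2]{cww} assumes that the core is $m$-fold symmetric and $C^{1+\alpha}$ close to a circle. Theorem~\ref{rigidity theorem} needs neither assumption, and it allows corners, cusps, and stagnation points on the boundary. It fails for $\kappa=\infty$, by \cite[Theorem 1.1]{cww}.

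Our main existence result shows that this rigidity is lost as soon as there is a second core.

\begin{theorem}[Any number of cores]\label{main theorem}
Let $M\ge2$, and let $\beta_1,\dots,\beta_{M-1}$ be nonzero real numbers with negative sum. There exists $\delta_0>0$ such that, for all $\delta\in(0,\delta_0)$, $\gamma\ne0$, and $\kappa\in(0,\infty)$, there is an imploding configuration of $M$ hollow vortices with collapse time $\kappa$, real-analytic boundaries, and circulations
\[
 \gamma,\quad \delta\beta_1\gamma,\quad\dots,\quad\delta\beta_{M-1}\gamma .
\]
\end{theorem}

Thus \emph{a non-radial self-similar implosion with $M$ cores exists if and only if $M\ge2$}. For small $\delta$ these circulations violate \eqref{quadric}, so no collapsing point vortex configuration has them. For $M=2$, every sufficiently small negative ratio of circulations occurs.

The solutions consist of one large core carrying a wave of small amplitude, together with $M-1$ small satellites near the critical layer of that wave. Heuristically, the wave supplies the angular impulse needed to cancel that of the satellites, which a point vortex cannot do. The wave is, to leading order, the rotating one on the ``$-$'' branch of \cite[Theorem 1.1]{cww}. Related ideas appear in the study of steady flows. Crowdy and Roenby~\cite{roenby} found stationary hollow vortices surrounded by point vortices, Crowdy and Marshall~\cite{marshall} grew new vortices at stagnation points, and Barry, Hall, and Wayne~\cite{barry} treated weak satellites of a strong point vortex.

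Our last result concerns solutions that do come from point vortices. Write $g_k:=\gamma_k/2\pi$ and
\[
 \Lambda:=(z_1,\dots,z_M,g_1,\dots,g_M,a)\in\mathbb P:=\C^M\times\R^M\times\C .
\]
Distinct points $z_k$ with $g_k\ne0$ and $\re a>0$ form a \emph{collapsing configuration} if
\begin{equation}\label{point vortex}
 \V_k(\Lambda):=\sum_{j\ne k}\frac{g_j}{i(z_k-z_j)}+a\bar z_k=0,\qquad k=1,\dots,M .
\end{equation}
As in \cite{cww}, the configuration is \emph{non-degenerate} if $D\V(\Lambda)\colon\mathbb P\to\C^M$ is onto. We call it a \emph{double polygon} if it consists of two regular $n$-gons centered at $0$, $n\geq2$, with equal circulations on each, and possibly one more vortex at $0$.

\begin{theorem}[Desingularization]\label{desingularization theorem}
Let $\Lambda^0$ be a collapsing configuration of $M$ point vortices, and suppose that one of the following holds:
\begin{enumerate}[label=\rm(\alph*)]
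 \item $M=3$;
 \item $\Lambda^0$ is a double polygon;
 \item $\Lambda^0$ is non-degenerate.
\end{enumerate}
Then for all sufficiently small $\rho_1,\dots,\rho_M>0$, taken equal on each polygon in case {\rm(b)}, there is an imploding configuration of $M$ hollow vortices whose $k$-th core has conformal radius $\rho_k$. It depends real-analytically on $\rho=(\rho_1,\dots,\rho_M)$. As $\rho\to0$, the cores shrink to the points $z_k^0$, the parameters $(g_k,a)$ tend to $(g_k^0,a^0)$, and $F\to\sum_kg_k^0/(i(z-z_k^0))$ locally uniformly away from the $z_k^0$.
\end{theorem}

Case (c), for a one-parameter family of radii, is the main theorem of \cite{cww}. Cases (a) and (b) carry no non-degeneracy hypothesis. They cover every collapse of three vortices, as well as explicit configurations for every $M\ge4$. The freedom in the radii lets one prescribe the amount of gas in each core; see Remark~\ref{gas remark}.

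We have not been able to remove the non-degeneracy hypothesis for general configurations with $M\ge4$, and we do not know whether degenerate ones exist. Nor do we determine the full set of circulations for which hollow vortices implode.

\subsection{Plan of the article}

Section~\ref{preliminaries} fixes function spaces and describes each core by its own conformal map. In Section~\ref{rigidity section} we prove Theorem~\ref{rigidity theorem}. The key point is that the two boundary conditions combine to make a single holomorphic differential real on the boundary. Section~\ref{desingularization section} proves a desingularization theorem for \emph{mixed} configurations of hollow vortices and point vortices, and deduces Theorem~\ref{desingularization theorem}. In Section~\ref{satellite section} we construct non-degenerate mixed configurations with one hollow vortex, which gives Theorem~\ref{main theorem}.

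\section{Preliminaries}\label{preliminaries}

\subsection{Notation}

Let $\tau=e^{i\theta}$ be the variable on the unit circle $\T$. Fix $R>1$, and let $\A$ be the Banach algebra of functions $h=\sum_{n\in\mathbb Z}\hat h(n)\tau^n$ with
\[
 \|h\|:=\sum_nR^{|n|}|\hat h(n)|<\infty .
\]
Complex conjugation is an isometry of $\A$. We write $\Pi h:=h-\hat h(0)$, and let $\A_\R$ be the subspace of real-valued functions. Primes denote complex derivatives. Define the real Banach spaces
\begin{align*}
 \X&:=\Big\{(\phi,\psi):\ \phi=\sum_{n\ge1}\hat\phi(-n)\tau^{-n},\quad \psi=\sum_{n\ge0}\hat\psi(-n)\tau^{-n},\quad \phi',\psi\in\A,\quad \hat\psi(0)\in i\R\Big\},\\
 \Y&:=\A_\R\times\Pi\A_\R ,
\end{align*}
where $\X$ has the norm $\|\phi'\|+\|\psi\|$. The components of an element of $\X$ extend holomorphically to $\{|\zeta|>1/R\}\cup\{\infty\}$. We use the real-analytic implicit function theorem in Banach spaces \cite[Chapter 4]{buffoni} without further reference.

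\subsection{Complex-variable formulation}

Green's theorem gives $\int_{\Gamma_k}\bar z\,dz=2i|\core_k|$. Together with \eqref{kinematic} and \eqref{circulation}, this yields
\begin{equation}\label{flux}
 \int_{\Gamma_k}F\,dz=\gamma_k-2ib|\core_k| .
\end{equation}
So each core is a sink as well as a vortex.

Given $\Lambda\in\mathbb P$, $\rho\in\R^M$, and $u=(u_1,\dots,u_M)$ with $u_k=(\phi_k,\psi_k)\in\X$, we set
\begin{equation}\label{ansatz}
 f_k(\zeta):=z_k+\rho_k\zeta+\rho_k^2\phi_k(\zeta),\qquad
 F_k(z):=\frac{g_k}{2\pi i}\int_0^{2\pi}\frac{(1+\rho_k\psi_k(\tau))(1+\rho_k\phi_k'(\tau))}{z-f_k(\tau)}\,d\theta,
\end{equation}
and
\[
 F:=\sum_kF_k,\qquad E_k:=\sum_{j\ne k}F_j .
\]
We work in the open set $\mathscr O$ of triples $(u,\Lambda,\rho)$ for which
\begin{equation}\label{admissible}
 g_k\ne0,\qquad\|\rho_k\phi_k'\|<1,\qquad\|f_j-z_j\|+\|f_k-z_k\|<|z_j-z_k|\quad(j\ne k).
\end{equation}

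\begin{lemma}[Representation]\label{representation lemma}
Let $(u,\Lambda,\rho)\in\mathscr O$.
\begin{enumerate}[label=\rm(\alph*)]
 \item If $\rho_k=0$, then $F_k(z)=g_k/(i(z-z_k))$.
 \item If $\rho_k>0$, then $\Gamma_k:=f_k(\T)$ is a real-analytic Jordan curve, and $f_k$ maps $\{|\zeta|>1\}$ conformally onto its exterior. The function $F_k$ extends holomorphically from the exterior across $\Gamma_k$, with
 \begin{equation}\label{trace}
  F_k(f_k(\zeta))=\frac{g_k}{i\rho_k\zeta}\big(1+\rho_k\psi_k(\zeta)\big),\qquad \re\int_{\Gamma_k}F_k\,dz=2\pi g_k .
 \end{equation}
 \item The closed cores are pairwise disjoint, and $(u,\Lambda,\rho)\mapsto E_k\circ f_k$ is real-analytic from $\mathscr O$ to $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For $|\zeta_1|,|\zeta_2|\ge1/R$ we have $|\zeta_1^{-n}-\zeta_2^{-n}|\le nR^{n+1}|\zeta_1-\zeta_2|$, and hence
\[
 |f_k(\zeta_1)-f_k(\zeta_2)|\ge\rho_k\big(1-\|\rho_k\phi_k'\|\big)|\zeta_1-\zeta_2| .
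\]
Thus $f_k$ is univalent on $\{|\zeta|>1/R\}$. The first formula in \eqref{trace} therefore defines a function of $z=f_k(\zeta)$ that is holomorphic near the closed exterior of $\Gamma_k$ and vanishes at infinity. Cauchy's formula for this function is exactly \eqref{ansatz}. Its integral over $\Gamma_k$ is $2\pi g_k(1+\rho_k\hat\psi_k(0))$, and $\hat\psi_k(0)$ is imaginary. This proves (b).

The $k$-th core lies in the closed disk of radius $\|f_k-z_k\|$ about $z_k$, and these disks are disjoint by \eqref{admissible}. By the same inequality, for $j\ne k$ and $\tau_1\in\T$, the function $(f_k-f_j(\tau_1))^{-1}$ is given by a geometric series about $(z_k-z_j)^{-1}$. The series converges in $\A$, uniformly in $\tau_1$ and locally uniformly on $\mathscr O$. Inserting it in \eqref{ansatz} gives (c).
\end{proof}

\section{Rigidity of a single imploding hollow vortex}\label{rigidity section}

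Let $H^1$ be the Hardy space of $\{|\zeta|>1\}\cup\{\infty\}$. We need the following classical facts; see \cite[Chapter 3]{duren} and \cite[Section 6.3]{pommerenke}. A function in $H^1$ is the Poisson integral of its boundary values. In particular, its mean over $\T$ is its value at infinity, and it is constant if its boundary values are real. If $f$ maps $\{|\zeta|>1\}$ conformally onto the exterior of a rectifiable Jordan curve and $f(\infty)=\infty$, then $f'\in H^1$. Moreover, $f$ extends continuously to an absolutely continuous parameterization of the curve, with $\partial_\theta f=i\tau f'$ a.e.\ on $\T$.

\begin{proof}[Proof of Theorem~\ref{rigidity theorem}]
We drop the index $k$ and use \eqref{scaling} to arrange that $|\core|=\pi$. Put $g:=\gamma/2\pi$ and $\sigma:=g-\Omega$. By \eqref{flux},
\begin{equation}\label{c}
 c:=\lim_{z\to\infty}zF(z)=-b-ig\neq0,\qquad c+a=-i\sigma .
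\end{equation}
Let
\[
 f(\zeta)=\varrho\zeta+f_0+\sum_{n\ge1}f_n\zeta^{-n},\qquad\varrho>0,
\]
map $\{|\zeta|>1\}$ conformally onto $\D$, and set $\Phi:=F\circ f$. By \eqref{kinematic}, the integrable function
\[
 s:=i\tau f'\,(\Phi+a\bar f)
\]
is real a.e.\ on $\T$. Its mean is $\frac1{2\pi}\int_\Gamma(F+a\bar z)\,dz=i(c+a)=\sigma$.

\emph{Step 1. A first integral.} The dynamic condition \eqref{dynamic} can be rearranged as
\[
 \overline\Phi\,(\Phi+a\bar f)=2q-\bar af\Phi\qquad\text{on }\T .
\]
Consider
\[
 H:=i\zeta f'\,\Phi\,(2q-\bar af\Phi).
\]
Since $\zeta\Phi$ and $f\Phi$ are bounded and holomorphic, $H\in H^1$. On $\T$ we have $H=|\Phi|^2s$, which is real. Hence $H$ is a real constant, equal to $H(\infty)=ic(2q-\bar ac)$.

Define $\nu\in\R$ by $2q=|c|^2+\bar ac+a\bar c+\nu$. Then \eqref{c} gives
\[
 H=i|c|^2(c+a)+ic\nu=\sigma|c|^2+ic\nu .
\]
The imaginary part is $-b\nu$. As $b\neq0$, we conclude that $\nu=0$, and so
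\begin{equation}\label{first integral}
 H\equiv\sigma|c|^2 .
\end{equation}

\emph{Step 2. The case $\sigma=0$.} Here $H\equiv0$, while $f'\ne0$ and $\Phi\not\equiv0$. Thus $zF$ is constant, that is, $F=c/z$. Now \eqref{dynamic} says that $|c|^2/|z|^2$ is constant on $\Gamma$, so $\Gamma$ is a circle centered at $0$.

\emph{Step 3. The case $\sigma\ne0$.} By \eqref{first integral}, $\Phi$ has no zeros in $\{1<|\zeta|<\infty\}$, and
\[
 K:=\frac c{\zeta\Phi}=\frac{ic}{H}f'\,(2q-\bar af\Phi)
\]
belongs to $H^1$, with $K(\infty)=\varrho$. From $|\Phi|^2s=\sigma|c|^2$ we get $|K|^2=s/\sigma$ a.e.\ on $\T$. Thus $K$ has mean $\varrho$ and $|K|^2$ has mean $1$, whence
\[
 \frac1{2\pi}\int_0^{2\pi}|K-\varrho|^2\,d\theta=1-\varrho^2 .
\]
On the other hand, the area formula gives
\[
 1=\frac{|\core|}{\pi}=\varrho^2-\sum_{n\ge1}n|f_n|^2 .
\]
The two identities force $\varrho=1$, $K\equiv1$, and $f_n=0$ for all $n\ge1$. So $f=\zeta+f_0$ and $\Phi=c/\zeta$. Finally, \eqref{dynamic} says that $\re(\bar acf_0/\tau)$ is constant on $\T$, and hence $f_0=0$.

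In both cases $\core=B_1(0)$ and $F=c/z$, which is \eqref{radial}.
\end{proof}

\section{Desingularization of mixed configurations}\label{desingularization section}

The strategy of this section follows \cite{cww23,cww}: we write the problem so that it is analytic across zero radius, and reduce its linearization to that of the limiting system. We do not quote the theorem of \cite{cww}, for two reasons. We need it in the presence of a large core. Also, the ansatz for the potential in the June 2025 version of \cite[Section 4.2]{cww} has real circulations only, and so omits the $O(\rho^2)$ sinks required by \eqref{flux}. Here the sinks are carried by the coefficients $\hat\psi_k(0)$.

\subsection{Abstract operator equation}

Set
\begin{equation}\label{Y}
 Y_k:=\psi_k+\frac{i\tau}{g_k}\big(E_k\circ f_k+a\overline{f_k}\big)\in\A .
\end{equation}
If $\rho_k>0$, then by \eqref{trace} we have, at $z=f_k(\tau)$,
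\[
 F+a\bar z=\frac{g_k}{i\rho_k\tau}(1+\rho_kY_k),\qquad (F+a\bar z)\,dz=g_k(1+\rho_kY_k)(1+\rho_k\phi_k')\,d\theta .
\]
Consequently, \eqref{kinematic} and \eqref{dynamic} hold on $\Gamma_k$, for some $q_k$, if and only if $\G_k=0$, where
\begin{equation}\label{G}
 \G_k(u,\Lambda,\rho):=\Big(\im\big(Y_k+\phi_k'+\rho_k\phi_k'Y_k\big),\ \ \Pi\Big[\re Y_k+\frac{\rho_k}2|Y_k|^2-\frac{\rho_k|a|^2}{2g_k^2}|f_k|^2\Big]\Big).
\end{equation}
By Lemma~\ref{representation lemma}, each $\G_k\colon\mathscr O\to\Y$ is real-analytic. A common zero of $\G_1,\dots,\G_M$ with $\re a>0$ and all $\rho_k>0$ solves \eqref{problem} with $\gamma_k=2\pi g_k$.

Now suppose that $\rho_k=0$. Then $f_k\equiv z_k$, and $u_k$ does not appear in $\G_j$ for $j\ne k$. Moreover,
\begin{equation}\label{zero radius}
 \G_k=\mathscr L\Big(u_k,\frac{i\V_k}{g_k}\Big),\qquad\V_k:=E_k(z_k)+a\bar z_k,
\end{equation}
where $\mathscr L\colon\X\times\C\to\Y$ is the bounded real-linear operator
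\[
 \mathscr L(\phi,\psi,\xi):=\big(\im(\psi+\xi\tau+\phi'),\ \Pi\re(\psi+\xi\tau)\big).
\]
When $\rho=0$, this $\V_k$ agrees with \eqref{point vortex}.

\begin{lemma}\label{L lemma}
The operator $\mathscr L$ is an isomorphism.
\end{lemma}

\begin{proof}
A real function is determined by its Fourier coefficients of nonpositive index. So $\mathscr L(\phi,\psi,\xi)=(h_1,h_2)$ is equivalent to $\im\hat\psi(0)=\hat h_1(0)$ together with
\begin{align*}
 \hat\psi(-1)+\bar\xi&=2\hat h_2(-1),&\hat\psi(-1)-\bar\xi&=2i\hat h_1(-1),\\
 \hat\psi(-n)&=2\hat h_2(-n),&\hat\psi(-n)+\widehat{\phi'}(-n)&=2i\hat h_1(-n)\qquad(n\ge2).
\end{align*}
These equations have a unique solution, and its norm is at most $C(\|h_1\|+\|h_2\|)$.
\end{proof}

Split the indices into a set $I$ of hollow vortices and a set $J$ of point vortices. Fix $\rho^0$ with $\rho^0_k>0$ for $k\in I$ and $\rho_k^0=0$ for $k\in J$. With $\rho=\rho^0$, define
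\[
 \mathscr H(u_I,\Lambda):=\big((\G_k)_{k\in I},(\V_k)_{k\in J}\big)\in\Y^I\times\C^J .
\]

\begin{definition}
A \emph{mixed configuration} is a zero $(u_I^0,\Lambda^0)$ of $\mathscr H$ that satisfies \eqref{admissible} and $\re a>0$. It is \emph{non-degenerate} if there is a splitting $\X^I\times\mathbb P=\mathscr P\oplus\mathscr P'$ into closed subspaces such that $D\mathscr H(u^0_I,\Lambda^0)$ is an isomorphism from $\mathscr P$ onto $\Y^I\times\C^J$.
\end{definition}

For $I=\emptyset$, this is the notion of non-degeneracy used in the introduction.

\begin{theorem}[Desingularization of mixed configurations]\label{mixed theorem}
Let $(u_I^0,\Lambda^0)$ be a non-degenerate mixed configuration, and keep $\rho_I=\rho_I^0$. There is a real-analytic map $\rho_J\mapsto(u,\Lambda)$, defined near $0\in\R^J$, along which $\G_k=0$ for all $k$. The $\mathscr P'$ component of $(u_I,\Lambda)$ is constant, and at $\rho_J=0$ we have $(u_I,u_J,\Lambda)=(u_I^0,0,\Lambda^0)$. Whenever $\rho_k>0$ for all $k\in J$, this is an imploding configuration of $M$ hollow vortices.
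\end{theorem}

\begin{proof}
Freeze the $\mathscr P'$ component and consider the system
\[
 \G_k=0\quad(k\in I),\qquad\mathscr L^{-1}\G_k=0\quad(k\in J).
\]
By \eqref{zero radius}, at $\rho_J=0$ its left-hand side is
\[
 \big((\G_k)_{k\in I},\ (i\V_k/g_k)_{k\in J},\ u_J\big),
\]
and the first two entries do not depend on $u_J$. Since $\V_k=0$ at the base point, the factors $i/g_k$ only multiply rows of the derivative by nonzero constants. The derivative with respect to $\mathscr P\times\X^J$ is therefore an isomorphism, and the implicit function theorem applies. Both \eqref{admissible} and $\re a>0$ are open conditions, so they persist.
\end{proof}

\subsection{Triples and double polygons}

For a point vortex configuration, let
\[
 \langle v,w\rangle:=\sum_kg_kv_k\bar w_k,\qquad\Sigma:=\sum_{j<k}g_jg_k,\qquad\Theta:=\langle z,z\rangle,
\]
where $z=(z_1,\dots,z_M)$, and put $\mathbf 1:=(1,\dots,1)$. Symmetrizing the double sums gives the classical identities
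\begin{equation}\label{identities}
 \sum_kg_k\V_k=a\langle\mathbf 1,z\rangle,\qquad\sum_kg_kz_k\V_k=-i\Sigma+a\Theta,
\end{equation}
valid whether or not $\V=0$. At a collapsing configuration, $\re a\ne0$ therefore implies
\begin{equation}\label{constraints}
 \langle z,\mathbf 1\rangle=0,\qquad\Theta=0,\qquad\Sigma=0 .
\end{equation}

For a double polygon, let $\varpi:=e^{2\pi i/n}$ and define the permutation $k\mapsto k^+$ by $z^0_{k^+}=\varpi z^0_k$. Call $\Lambda$ \emph{symmetric} if $z_{k^+}=\varpi z_k$ and $g_{k^+}=g_k$ for all $k$. On symmetric parameters, $\V$ takes values in
\[
 \C^M_{\mathrm{sym}}:=\{W\in\C^M:W_{k^+}=\bar\varpi W_k\}.
\]

\begin{lemma}[Automatic non-degeneracy]\label{automatic lemma}
Every collapsing triple is non-degenerate. At every collapsing double polygon, $D\V$ maps the symmetric parameters onto $\C^M_{\mathrm{sym}}$.
\end{lemma}

\begin{proof}
Let $\mathbb V:=\C^3$ for a triple, and $\mathbb V:=\{v:v_{k^+}=\varpi v_k\}\cong\C^2$ for a double polygon. In both cases $z\in\mathbb V$, and the Hermitian form $\langle\cdot,\cdot\rangle$ is non-degenerate on $\mathbb V$. Every real-linear functional on the target has the form $W\mapsto\re\sum_kg_kv_kW_k$ with $v\in\mathbb V$. Suppose that such a functional annihilates the range of $D\V$. We show that $v=0$.

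Varying $a$ gives $\langle v,z\rangle=0$. For a triple, translating all the $z_k$ by $\xi$ changes each $\V_k$ by $a\bar\xi$, so also $\langle v,\mathbf 1\rangle=0$; note that $z$ and $\mathbf 1$ are linearly independent. In either case these conditions confine $v$ to a complex line in $\mathbb V$. By \eqref{constraints}, that line contains $z$. Hence $v=\lambda z$ for some $\lambda\in\C$.

Differentiating the second identity in \eqref{identities}, and using $\V=0$ and $\Theta=0$, we obtain
\[
 \re\big(\lambda(-i\dot\Sigma+a\dot\Theta)\big)=0
\]
for every admissible variation. Choose $k$ with $z_k\ne0$. First dilate $z_k$, or its whole polygon. Then $\dot\Sigma=0$ and $\dot\Theta\ne0$, so $\re(\lambda a)=0$. Next vary $g_k$, or the circulation of its polygon. Then $\dot\Sigma$ is a nonzero multiple of $\sum_jg_j-g_k$. This is not zero, because $\Sigma=0$ gives $(\sum_jg_j)^2=\sum_jg_j^2>g_k^2$. Thus $\im\lambda=0$. Finally $0=\re(\lambda a)=\lambda b$, and so $\lambda=0$.
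\end{proof}

\subsection{Proof of Theorem~\ref{desingularization theorem}}

Case (c) is Theorem~\ref{mixed theorem} with $I=\emptyset$, and the convergence statements follow from \eqref{ansatz}. Case (a) reduces to (c) by Lemma~\ref{automatic lemma}.

In case (b), restrict to symmetric $\Lambda$ and to $(u,\rho)$ satisfying
\[
 \rho_{k^+}=\rho_k,\qquad\phi_{k^+}(\varpi\tau)=\varpi\phi_k(\tau),\qquad\psi_{k^+}(\varpi\tau)=\psi_k(\tau).
\]
Then $f_{k^+}(\varpi\tau)=\varpi f_k(\tau)$ and $F_{k^+}(\varpi z)=\bar\varpi F_k(z)$, so that $\G_{k^+}(\varpi\tau)=\G_k(\tau)$. The operator $\mathscr L$, acting componentwise, intertwines these rotations, with $\xi_{k^+}=\bar\varpi\xi_k$. It therefore restricts to an isomorphism between the invariant subspaces. The proof of Theorem~\ref{mixed theorem} now applies in those subspaces, and Lemma~\ref{automatic lemma} supplies the required surjectivity. \qed

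\begin{example}[Double polygons]
We recall the configurations of \cite{novikov,koiller}. Let $n\geq2$ and $t\in(0,1)$, and take $\zeta$ with $|\zeta|=t^{n/2}$ and $\im\zeta<0$. Place $g=-t$ at the roots of $z^n=1$, $g=1$ at the roots of $z^n=\zeta$, and $g_{\mathrm c}$ at the origin. Then \eqref{point vortex} holds for
\[
 g_{\mathrm c}=\frac{2nt-(n-1)(1+t^2)}{2(1-t)},\qquad a=i\Big(g_{\mathrm c}-\frac{n-1}2t+\frac n{1-\zeta}\Big),
\]
and $\re a>0$. There is exactly one $t\in(0,1)$ with $g_{\mathrm c}=0$, and for it we omit the central vortex. So case (b) occurs for $M=2n$ and $M=2n+1$, that is, for every $M\ge4$.
\end{example}

\begin{remark}[Prescribed gas content]\label{gas remark}
The product of pressure and area in the $k$-th core is the constant $(P_0-q_k)|\core_k|$. Put $\rho_k=t_kP_0^{-1/2}$. By the formulas following \eqref{Y}, this product is analytic in $(t,P_0^{-1/2})$ and equals $\pi t_k^2-\pi(g_k^0)^2/2$ at $P_0^{-1/2}=0$. In cases (a) and (c), the implicit function theorem therefore lets us prescribe these $M$ products as arbitrary positive numbers, for all sufficiently large $P_0$.
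\end{remark}

\section{Imploding pairs and satellites}\label{satellite section}

We now prove Theorem~\ref{main theorem}. Let $N:=M-1$ and label the vortices $0,1,\dots,N$. We seek a mixed configuration with $I=\{0\}$, $J=\{1,\dots,N\}$, and $\rho_0=g_0=1$. Fix an integer $m\ge\max\{2,N\}$, and put
\[
 \sigma_*:=m^{-1/2},\qquad\Omega_*:=1-\sigma_*,\qquad a_*:=i\Omega_*,\qquad r_*:=\Omega_*^{-1/2}.
\]
Thus $r_*^2-1=1/(\sqrt m-1)$. We choose the weight $R$ in $(1,r_*)$.

\subsection{Functional analytic setting}

It is convenient to absorb the center $z_0$ into the shape of the large core, and to subtract the radial solution. Write
\[
 \chi:=z_0+\phi_0=\sum_{n\ge1}x_n\tau^{1-n},\qquad\eta:=\psi_0+ib=\sum_{n\ge0}\eta_n\tau^{-n},\qquad w:=(\chi,\eta)\in\W,
\]
where $\W\cong\C\times\X$. Then $f_0=\tau+\chi$. With $\sigma:=1-\Omega$, definition \eqref{Y} gives
\[
 1+Y_0=\sigma+y,\qquad y:=y_w+i\tau E_0(\tau+\chi),\qquad y_w:=\eta+ia\tau\bar\chi .
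\]
Hence \eqref{G} becomes
\[
 \G_0=\Big(\im(y+\sigma\chi'+y\chi'),\ \ \Pi\Big[\re\big(\sigma y-|a|^2\bar\tau\chi\big)+\tfrac12|y|^2-\tfrac12|a|^2|\chi|^2\Big]\Big).
\]
Neither $\G_0$ nor $\V_1,\dots,\V_N$ involves division by $g:=(g_1,\dots,g_N)$, so they remain analytic across $g=0$. For small $w$ and $g$, and $|z_k|$ near $r_*$, we have
\begin{equation}\label{expansion}
 \G_0=L_aw+Q_a(w)+(\im e,\ \sigma\re e)+O\big(|g|\|w\|+|g|^2\big),
\end{equation}
where
\begin{align*}
 L_aw&:=\Big(\im(y_w+\sigma\chi'),\ \ \Pi\re\big(\sigma y_w-|a|^2\bar\tau\chi\big)\Big),\\
 Q_a(w)&:=\Big(\im(y_w\chi'),\ \ \tfrac12\Pi\big[|y_w|^2-|a|^2|\chi|^2\big]\Big),\\
 e&:=i\tau E_0(\tau)=-\sum_{k=1}^Ng_k\sum_{n\ge1}\frac{\tau^n}{z_k^n}.
\end{align*}

\subsection{Linear analysis}

For $h=(h_1,h_2)\in\Y$ and $n\ge1$, define
\[
 \ell_n^\sigma(h):=2\hat h_2(-n)-2i\sigma\hat h_1(-n).
\]
If $h=L_aw$, then $\hat h_1(0)=\im\eta_0$ and, for $n\geq1$,
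\begin{equation}\label{modes}
 2i\hat h_1(-n)=\eta_n+\big(i\bar a-(n-1)\sigma\big)x_n,\qquad2\hat h_2(-n)=\sigma(\eta_n-i\bar ax_n)-|a|^2x_n .
\end{equation}
Since $i\bar a=\Omega+ib$ and $\sigma+\Omega=1$, eliminating $\eta_n$ gives
\begin{equation}\label{dispersion}
 \ell_n^\sigma(L_aw)=d_n(a)\,x_n,\qquad d_n(a):=n\sigma^2-1-b^2-2ib\sigma .
\end{equation}
Up to sign, $d_n$ is the dispersion function of \cite[Lemma 3.1]{cww}. We also have
\begin{equation}\label{forcing}
 \ell_n^\sigma(\im e,\ \sigma\re e)=2\sigma\,\overline{\hat e(n)}=-2\sigma\sum_{k=1}^Ng_k\bar z_k^{\,-n}.
\end{equation}
Let
\[
 \ell:=\ell_m^{\sigma_*},\qquad\W_m:=\{w\in\W:x_m=0\},\qquad w_*:=\big(\tau^{1-m},\ (\sqrt m-1)\tau^{-m}\big).
\]

\begin{lemma}[Null space and range]\label{linear lemma}
We have $L_{a_*}w_*=0$ and $\ell(Q_{a_*}(w_*))=0$. Moreover, $L_{a_*}\colon\W_m\to\ker\ell$ is an isomorphism.
\end{lemma}

\begin{proof}
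Here $d_n(a_*)=n/m-1$. Since $d_m(a_*)=0$ and $(m-1)\sigma_*-\Omega_*=\sqrt m-1$, the first claim follows from \eqref{modes} and \eqref{dispersion}. For $w=w_*$, the functions $y_w$, $\chi'$, and $\bar\tau\chi$ contain only the frequencies $\pm m$. So $Q_{a_*}(w_*)$ contains only the frequencies $0$ and $\pm2m$, which gives the second claim.

The range of $L_{a_*}$ lies in $\ker\ell$ by \eqref{dispersion}. Given $h\in\ker\ell$, the unique formal preimage with $x_m=0$ has $x_n=\ell_n^{\sigma_*}(h)/d_n(a_*)$ for $n\ne m$. Its coefficients $\eta_n$ are given by $\eta_0=i\hat h_1(0)$ and the first equation in \eqref{modes}. As $|d_n(a_*)|\ge n/(m(m+1))$ for $n\ne m$, this preimage lies in $\W_m$ and has norm at most $C\|h\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{main theorem}}

Put
\[
 \beta:=\sum_{k=1}^N\beta_k<0,\qquad A_*:=\Big(\frac{-\beta}{m-\sqrt m}\Big)^{1/2},
\]
fix any $\vartheta\in(0,\pi/2)$, and set
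\begin{equation}\label{B}
 B:=\frac{\sqrt m\,A_*\sin\vartheta}{r_*^m(r_*^2-1)}>0 .
\end{equation}
The following is the precise form of our construction.

\begin{theorem}[A hollow vortex with satellites]\label{satellite theorem}
For all sufficiently small $\eps>0$, there is a non-degenerate mixed configuration with $g_0=1$, $g_k=\eps^2\beta_k$, and $b=\eps B$, such that
\[
 f_0=\tau+\eps A_*\tau^{1-m}+O(\eps^2),\qquad z_k=r_*e^{i(\vartheta+2\pi k)/m}+O(\eps),\qquad\Omega=\Omega_*+O(\eps)
\]
for $k=1,\dots,N$. The splitting can be chosen so that $g_0,\dots,g_N$ and $b$ are constant along $\mathscr P$.
\end{theorem}

\begin{proof}
\emph{Step 1. Rescaling.} Substitute
\begin{equation}\label{substitution}
 g_k=\eps^2\beta_k,\qquad a=a_*+\eps(B+i\omega),\qquad w=\eps Aw_*+\eps^2\tilde w,\qquad z_k=r_*(1+\eps t_k)e^{i\theta_k}.
\end{equation}
The unknowns are $\tilde w\in\W_m$ and the $2N+2$ real numbers $A,\omega,t_k,\theta_k$. We take $\theta_k$ near
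\[
 \theta_k^*:=(\vartheta+2\pi k)/m .
\]
These angles are distinct modulo $2\pi$ because $N\le m$. As $R<r_*$, the conditions \eqref{admissible} hold for small $\eps>0$.

By \eqref{expansion} and $L_{a_*}w_*=0$, the map $\eps^{-2}\G_0$ extends analytically to $\eps=0$, where it equals
\begin{equation}\label{limit core}
 L_{a_*}\tilde w+S(A,\omega,\theta),\qquad S:=A\,\partial_\eps\big|_{\eps=0}L_aw_*+A^2Q_{a_*}(w_*)+(\im e_*,\ \sigma_*\re e_*).
\end{equation}
Here $e_*$ is $e$ evaluated at $g_k=\beta_k$ and $z_k=r_*e^{i\theta_k}$. Differentiate the identity $\ell_m^\sigma(L_aw_*)=d_m(a)$ in $\eps$. The term where the derivative falls on $\ell_m^\sigma$ vanishes, since $L_{a_*}w_*=0$. As $\sigma=\sigma_*-\eps\omega$, we find
\[
 \ell\big(\partial_\eps\big|_{\eps=0}L_aw_*\big)=\partial_\eps\big|_{\eps=0}d_m(a)=-2\sigma_*(m\omega+iB).
\]
Together with \eqref{forcing} and Lemma~\ref{linear lemma}, this gives
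\begin{equation}\label{limit mode}
 \ell(S)=-2\sigma_*\Big((m\omega+iB)A+r_*^{-m}\sum_k\beta_ke^{im\theta_k}\Big).
\end{equation}

We turn to the satellites. At $z=f_0(\zeta)$, formula \eqref{trace} reads
\[
 izF_0(z)=\big(1+\chi(\zeta)/\zeta\big)\big(1-ib+\eta(\zeta)\big).
\]
Since $\zeta=z+O(\eps)$, it follows that
\[
 iz_kF_0(z_k)=1-i\eps B+\eps\sqrt m\,Az_k^{-m}+O(\eps^2).
\]
The other satellites contribute $O(\eps^2)$ to $\V_k$. Also, because $\Omega_*r_*^2=1$,
\[
 ia|z_k|^2=-1-\eps(2t_k+\omega r_*^2)+i\eps Br_*^2+O(\eps^2).
\]
So $\eps^{-1}iz_k\V_k$ also extends analytically to $\eps=0$, where it equals
\begin{equation}\label{limit satellite}
 -2t_k-\omega r_*^2+iB(r_*^2-1)+\sqrt m\,r_*^{-m}Ae^{-im\theta_k}.
\end{equation}

\emph{Step 2. The limiting system.} Taking imaginary and real parts, we see that \eqref{limit mode} and \eqref{limit satellite} vanish exactly when
\begin{subequations}\label{reduced}
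\begin{align}
 \sqrt m\,r_*^{-m}A\sin m\theta_k&=B(r_*^2-1),\label{reduced a}\\
 BA+r_*^{-m}\textstyle\sum_k\beta_k\sin m\theta_k&=0,\label{reduced b}\\
 m\omega A+r_*^{-m}\textstyle\sum_k\beta_k\cos m\theta_k&=0,\label{reduced c}\\
 2t_k+\omega r_*^2-\sqrt m\,r_*^{-m}A\cos m\theta_k&=0.\label{reduced d}
\end{align}
\end{subequations}
Take $A=A_*$ and $\theta_k=\theta_k^*$. Then \eqref{reduced a} is \eqref{B}. Equation \eqref{reduced b} becomes $\sqrt m\,A_*^2=-\beta(r_*^2-1)$, which is the definition of $A_*$. Equations \eqref{reduced c} and \eqref{reduced d} then determine $\omega$ and the $t_k$. With these values $S\in\ker\ell$, so by Lemma~\ref{linear lemma} there is a unique $\tilde w$ for which \eqref{limit core} vanishes.

We claim that the Jacobian of \eqref{reduced} in $(A,\theta,\omega,t)$ is invertible at this solution. Let $(\dot A,\dot\theta,\dot\omega,\dot t)$ lie in its kernel. Linearizing \eqref{reduced a} gives
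\[
 m\dot\theta_k\cos\vartheta=-\frac{\dot A}{A_*}\sin\vartheta .
\]
Inserting this into the linearization of \eqref{reduced b}, and using \eqref{reduced b} itself, we get
\[
 0=\Big(B-\frac{r_*^{-m}\beta\sin\vartheta}{A_*}\Big)\dot A=2B\dot A .
\]
Thus $\dot A=0$, and then $\dot\theta=0$ since $\cos\vartheta\ne0$. Now \eqref{reduced c} gives $\dot\omega=0$ and \eqref{reduced d} gives $\dot t=0$. This proves the claim.

\emph{Step 3. Conclusion.} Split $\Y$ into $\ker\ell$ and a two-dimensional complement. The unknown $\tilde w$ does not occur in \eqref{reduced}, and $L_{a_*}\colon\W_m\to\ker\ell$ is an isomorphism. So at the solution found in Step 2, the derivative of
\[
 (\tilde w,A,\omega,t,\theta)\mapsto\big(\eps^{-2}\G_0,\ (\eps^{-1}iz_k\V_k)_{k=1}^N\big)
\]
at $\eps=0$ is block triangular and invertible. The implicit function theorem gives solutions for all small $\eps$, and the derivative stays invertible along them. The asymptotics follow from \eqref{substitution}.

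For fixed $\eps>0$, the substitution \eqref{substitution} is a local diffeomorphism from the unknowns $(\tilde w,A,\omega,t,\theta)$ to the variables $(w,\Omega,z_1,\dots,z_N)$ with $x_m\in\R$. Hence the mixed configuration is non-degenerate. We take $\mathscr P$ to be the space of these variables, and $\mathscr P'$ to be spanned by the directions of $\im x_m$, $b$, and $g_0,\dots,g_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
Given a small $\delta>0$, take the mixed configuration of Theorem~\ref{satellite theorem} with $\eps=\sqrt\delta$. Apply Theorem~\ref{mixed theorem} to it, with any sufficiently small radii $\rho_1,\dots,\rho_N>0$. The $g_k$ and $b$ do not change, so we obtain an imploding configuration of $M$ hollow vortices with circulations $2\pi(1,\delta\beta_1,\dots,\delta\beta_N)$. Its boundaries are real-analytic by Lemma~\ref{representation lemma}. The scaling \eqref{scaling}, followed by a reflection if $\gamma<0$, produces the prescribed $\gamma$ and $\kappa$.
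\end{proof}

\end{document}
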